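\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
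\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}
\title{On the negative $K$-theory of schemes with torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible affine variety of dimension $d$ over any field, with an action of a split torus whose general orbit has dimension $r$. We prove that $K_i(X)=0$ and that $X$ is $K_i$-regular for $i<r-d$. This improves the vanishing bound of Weibel's $K$-dimension conjecture by $r$. The new bound is optimal, and it extends to Noetherian schemes having a good quotient by a split torus. We also show that its analogue for reductive groups fails in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}
The negative $K$-groups of a Noetherian scheme vanish when the scheme is regular, so they measure its singularities. One would like to read off from the geometry of the scheme the degree below which they are all zero. The basic prediction is due to Weibel.

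\begin{conj}[Weibel, \cite{W80}]\label{conj:W}
If $X$ is a Noetherian scheme of dimension $d$, then $K_i(X)$ vanishes for $i<-d$, and $X$ is $K_{-d}$-regular.
\end{conj}

Here $K$ is the non-connective $K$-theory of perfect complexes \cite{TT}, and $X$ is called $K_i$-regular if $K_i(X)\to K_i(X\times\A^j)$ is bijective for all $j$. By a \emph{variety} we mean a scheme of finite type over a field.

For varieties in characteristic zero, the conjecture was proved in \cite{CHSW}. Over an infinite perfect field of characteristic $p$ admitting resolution of singularities, Krishna \cite{Krishna} obtained vanishing and regularity for $i<-d-2$. Geisser and Hesselholt \cite{GH} obtained vanishing for $i<-d$ under a strong form of resolution. Kerz, Strunk and Tamme \cite{KST} then proved the whole conjecture. It has since been extended to stacks \cite{BKRS} and, with the valuative dimension, to non-Noetherian schemes \cite{KeST}.

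The bound $-d$ is attained in every dimension, so a better bound must involve another invariant. Burke, Popa and Shen \cite{BPS} use Hodge theory for this purpose, for complex varieties with mild singularities. We use symmetry: we show that the dimension of $X$ can be replaced by the complexity of a torus action, in every characteristic and for arbitrary singularities. Throughout, $M$ is a free abelian group of finite rank and $T=\Spec\Z[M]$.

\begin{defn}[Complexity]\label{defn:c}
Let $Q$ be a Noetherian scheme of finite dimension. A \emph{$T$-scheme with good quotient $Q$} is a scheme $X=\Spec_Q\sA$, where $\sA=\bigoplus_{m\in M}\sA_m$ is a quasi-coherent graded $\sO_Q$-algebra of finite type with $\sA_0=\sO_Q$. We put
\[
P_m=\Proj_Q\Big(\bigoplus_{n\ge 0}\sA_{nm}\Big),\qquad c(X)=\max_{m\in M}\ \dim P_m,
\]
and call $c(X)$ the \emph{complexity} of $X$.
\end{defn}

The schemes $P_m$ are the quotients of $X$ in the sense of geometric invariant theory. They are proper over $Q$, and $P_0=Q$. One has $\dim Q\le c(X)\le\dim X$. For an irreducible affine variety, $c(X)$ is the codimension of a general orbit. Our main result is the following, where $KH$ denotes homotopy $K$-theory \cite{W89}.

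\begin{thm}\label{thm:main}
Let $X$ be a $T$-scheme with good quotient $Q$. Put $c=c(X)$ and $q=\dim Q$.
\begin{enumerate}
\item[$(i)$] $K_i(X)=0$ and $X$ is $K_i$-regular for $i<-c$.
\item[$(ii)$] $KH_i(X)=0$ for $i<-q$, and $KH_{-q}(Q)\to KH_{-q}(X)$ is an isomorphism. If a prime $p$ is nilpotent on $X$, then $K_i(X)$ is a $p$-primary torsion group for $i<-q$.
\item[$(iii)$] Suppose that $Q$ is affine and that the fibers of all the maps $P_m\to Q$ have dimension less than $c$. Then $X$ is $K_{-c}$-regular and $K_{-c}(Q)\to K_{-c}(X)$ is an isomorphism.
\end{enumerate}
\end{thm}

Every affine variety with a $T$-action has a good quotient, and the theorem takes the following form.

\begin{cor}\label{cor:var}
Let $X$ be an irreducible affine variety of dimension $d$, with an action of a split torus whose general orbit has dimension $r$. Then $K_i(X)=0$ and $X$ is $K_i$-regular for $i<r-d$. If the quotient $Q$ is not a point, then $X$ is also $K_{r-d}$-regular and $K_{r-d}(Q)\cong K_{r-d}(X)$.
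\end{cor}

For the trivial action, Theorem~\ref{thm:main}$(i)$ is the vanishing theorem of \cite{KST}. For $X=Q\times\A^j$, part $(iii)$ is their regularity theorem for affine $Q$ of positive dimension. The closest earlier results that go beyond $-\dim X$ concern monoid algebras. They are due to Gubeladze \cite{Gub} over regular rings, and to Krishna and Sarwar \cite{KrS} over quasi-excellent $\mathbb Q$-algebras. For the algebra of a submonoid of $M$, each $P_m$ is either $Q$ or empty. In general the $P_m$ can be arbitrary projective $Q$-schemes, and they do contribute to negative $K$-theory.

Complexity also makes sense for an action of a connected reductive group, as the codimension of a general orbit of a Borel subgroup. It is natural to ask for Corollary~\ref{cor:var} in this generality. The next result shows that our bound is optimal, and that this extension is false in positive characteristic.

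\begin{thm}\label{thm:sharp}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item[$(i)$] For $1\le r<d$, there is a normal affine $k$-variety $X$ of dimension $d$, with a faithful action of $\G_m^r$, such that $K_{r-d}(X)\ne 0$ and $X$ is not $K_{r-d}$-regular.
\item[$(ii)$] Let $k$ have characteristic $p>0$. For every $n\ge 1$, there is a normal affine $k$-variety $X$, with an action of a connected reductive group of complexity zero, such that $K_{-n}(X)\neq 0$.
\end{enumerate}
\end{thm}

We do not settle the cases of non-split tori or of reductive groups in characteristic zero.

The proof starts from the Farrell--Jones conjecture for the group $M$, which is a known theorem. It builds $K(X)$ out of equivariant $K$-theory and one Nil-term for each character $m$. Davis \cite{Davis} used this conjecture in a similar way for polynomial rings. We bound the equivariant $K$-theory by $\dim Q$, where \cite{BKRS} gives $\dim X$. This step combines the blow-up method of \cite{KS,KST} with the passage to a semistable open subset of a blow-up, as in \cite{Reich}. We then bound the Nil-term of $m$ by $\dim P_m$.

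\section{$K$-theory and equivariant $K$-theory}
This section describes the equivariant $K$-theory of a graded ring by means of matrix rings, and relates it to ordinary $K$-theory.

A \emph{graded ring} is a commutative $M$-graded ring. If such a ring $A$ is of finite type over a Noetherian ring $R$ placed in degree zero, then $A_0$ is of finite type over $R$ and each $A_a$ is a finite $A_0$-module. We use this standard fact without further mention. A spectrum is \emph{$n$-connective} if its homotopy groups vanish in degrees less than $n$.

For a $T$-scheme $W$, let $K^T(W)$ be the $K$-theory of the stack $[W/T]$. For a graded ring $A$, the spectrum $K^T(A)$ is the non-connective $K$-theory of the category of finitely generated graded free $A$-modules. We use the following model $\sC(A)$ of this category. Its objects are the finite sequences in $M$, and its morphisms are matrices, with $\Hom(a,b)=A_{b-a}$ for $a,b\in M$. We put $KH^T(A)=|K^T(A[\Delta^\bullet])|$, with the simplicial coordinates in degree zero.

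For a finite set $S\subset M$ and a graded ring $I$, possibly without unit, consider the matrix ring
\[
\Lambda_S(I)=(I_{b-a})_{b,a\in S}.
\]
Then $K^T(A)=\varinjlim_S K(\Lambda_S(A))$. Excision holds for $K_i$ when $i\le0$ \cite[Chapter~XII]{Bass}. Hence the relative groups of a homogeneous ideal $I\subset A$ are
\[
K^T_i(A,I)=\varinjlim_S K_i(\Lambda_S(I))\qquad (i\le 0).
\]
The same formula holds for $KH^T_i$ in all degrees, since $KH$ satisfies excision and vanishes on nilpotent rings \cite{W89}. We also need two classical facts about a two-sided ideal $I$ in a possibly non-unital ring $I'$.
\begin{enumerate}
\item[(A)] If $I$ is nilpotent, then $K_i(I')\cong K_i(I'/I)$ for $i\le 0$.
\item[(B)] If $I'/I$ is nilpotent, then $K_i(I)\cong K_i(I')$ for $i<0$, and the sequence $K_1(I'/I)\to K_0(I)\to K_0(I')\to0$ is exact. Moreover $K_1(I'/I)$ is a quotient of the multiplicative group $1+I'/I$.
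\end{enumerate}

\begin{lem}\label{lem:nil}
Let $I\subset I'$ be homogeneous ideals of a graded ring $A$.
\begin{enumerate}
\item[$(i)$] If $I_0$ is nilpotent, then $K^T_i(A)\cong K_i^T(A/I)$ for $i\le 0$, and $KH^T(A)\simeq KH^T(A/I)$.
\item[$(ii)$] If $I'_0/I_0$ is nilpotent, then $K_i^T(A,I)\to K_i^T(A,I')$ is surjective for $i\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
By (A) and (B), it is enough to show that $\Lambda_S(J)$ is nilpotent if $J$ is a non-unital graded ring with $J_0^n=0$. An entry of a product of $n|S|$ matrices is a sum of products indexed by sequences of $n|S|+1$ elements of $S$. In each sequence some element occurs $n+1$ times. The corresponding product therefore has $n$ factors in $J_0$, and it vanishes.
\end{proof}

\begin{lem}\label{lem:sandwich}
Let $\phi:A\to A'$ be a map of graded rings and let $f\in A_0$. Suppose that for each $a\in M$, a power of $f$ kills the kernel and the cokernel of $A_a\to A'_a$. Then $K_i^T(A,fA)\to K^T_i(A',fA')$ is surjective for $i=0$ and bijective for $i<0$.
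\end{lem}
\begin{proof}
Fix $S$, and choose $n$ such that $f^n$ kills the kernel and the cokernel of $\Lambda=\Lambda_S(A)\to\Lambda'=\Lambda_S(A')$. The surjection $f\Lambda\to\phi(f\Lambda)$ has nilpotent kernel, so (A) applies to it. We also have
\[
f^{n+1}\Lambda'\subset\phi(f\Lambda)\subset f\Lambda'.
\]
The first ring is an ideal in each of the other two, with nilpotent quotient. Apply (B) to these two inclusions and pass to the colimit over $S$.
\end{proof}

\begin{lem}\label{lem:J}
Let $A$ be a graded ring and $\fp$ a prime of $A_0$ with residue field $\kappa$. The groups $\{x\in A_a\mid xA_{-a}\subset\fp\}$ form a homogeneous prime ideal $J(\fp)$ with degree zero part $\fp$. In $\bar A=A/J(\fp)$, every non-zero homogeneous element divides a non-zero element of degree zero. Moreover $\bar A\otimes_{A_0}\kappa\cong\kappa[M']$ for a subgroup $M'\subset M$.
\end{lem}
\begin{proof}
The definition shows that $J(\fp)$ is an ideal with degree zero part $\fp$, and it gives the divisibility statement. Since $A_0/\fp$ is a domain, it follows that $\bar A$ embeds in $\bar A\otimes_{A_0}\kappa$, and that all non-zero homogeneous elements of the latter ring are units. Their degrees form a subgroup $M'$. Choosing units whose degrees are a basis of $M'$ identifies this ring with the domain $\kappa[M']$.
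\end{proof}

Since $\fp\mapsto J(\fp)$ preserves strict inclusions, we get $\dim A_0\le\dim A$. For $m\neq0$, the scheme $P_m$ is locally of the form $\Spec A[1/x]_0$, where $\Spec A\subset X$ is open. This justifies the inequality $c(X)\le\dim X$ stated in the introduction.

For $m\in M$ we define the Nil-term
\[
N^m(A)=K^T(A[t],(t)),\qquad \deg t=-m .
\]
The group $M$ acts on $\sC(A)$ by translation, so we can form the homotopy orbits $K^T(A)_{hM}$.

\begin{prop}\label{prop:FJ}
For every graded ring $A$ there is a natural cofibration sequence
\[
K^T(A)_{hM}\to K(A)\to\Wh(A)
\]
with the following properties.
\begin{enumerate}
\item[$(i)$] If $N^m(A)$ is $n$-connective for all $m\ne0$, then so is $\Wh(A)$.
\item[$(ii)$] The induced map $KH^T(A)_{hM}\to KH(A)$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
For a subgroup $H\subset M$, let $\sC_H$ be the category with the same objects as $\sC(A)$ and with $\Hom(a,b)=\bigoplus_{h\in H}A_{b-a+h}$. Thus $\sC_M$ is equivalent to the category of finitely generated free $A$-modules. By \cite{BR}, the $M$-action on $\sC(A)$ defines a spectrum-valued homology theory $\mathbf K$ on $M$-CW-complexes, natural in $A$, with $\mathbf K(M/H)\simeq K(\sC_H)$.

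Let $\mathbf W(Y)$ be the cofiber of $\mathbf K(EM\times Y)\to\mathbf K(Y)$. Then $\mathbf W(M/H)$ is the cofiber of the assembly map $K^T(A)_{hH}\to K(\sC_H)$. We put $\Wh(A)=\mathbf W(M/M)$.

Let $E$ be the classifying $M$-space for the family of cyclic subgroups. The Farrell--Jones conjecture with coefficients states that $\mathbf K(E)\to\mathbf K(M/M)$ is an equivalence. It holds for all CAT(0)-groups \cite{Wegner}, and so for $M$ (see also \cite{Quinn}). Since $EM\times E\to EM$ is an equivariant homotopy equivalence, we obtain $\Wh(A)\simeq\mathbf W(E)$. The skeleta of $E$ therefore give a natural exhaustive filtration of $\Wh(A)$. Its layers are sums of spectra $\Sigma^s\mathbf W(M/H)$, with $s\ge0$ and $H$ cyclic.

If $H=0$, then $\mathbf W(M/H)=0$. If $H=\Z m\ne0$, then $\sC_H$ is the twisted Laurent category of $\sC(A)$ for the translation by $m$. Its two twisted polynomial subcategories are the categories $\sC(A[t])$ with $\deg t=\pm m$. The twisted Bass--Heller--Swan theorem \cite[Theorem~0.1]{LS} decomposes $K(\sC_H)$ naturally as the sum of the mapping torus $K^T(A)_{hH}$ and the two corresponding Nil-terms. Hence
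\[
\mathbf W(M/\Z m)\simeq N^m(A)\vee N^{-m}(A).
\]
This proves $(i)$. For $(ii)$, it now suffices to show that the spectrum $|N^m(A[\Delta^\bullet])|=KH^T(A[t],(t))$ vanishes. This follows from the graded homotopy $t\mapsto tu$, where $u$ is a variable of degree zero.
\end{proof}

\section{Descent for $K^T$}
We collect here the descent results that we need. All $T$-schemes to which they are applied are equivariantly quasi-projective over a Noetherian affine $T$-scheme. For these, $K^T$ has the Mayer--Vietoris property for invariant open covers \cite[Section~4]{HK}. Their quotient stacks have affine diagonal and diagonalizable stabilizers, so the following is a special case of \cite[Theorem~C]{BKRS}. For $T=1$ it is due to \cite{KST}.

\begin{thm}[Pro-$cdh$-descent]\label{thm:procdh}
Let $W'\to W$ be a proper equivariant map of such $T$-schemes, which is an isomorphism away from an invariant closed subscheme $Z\subset W$. Let $Z_n$ be defined by the $n$th power of the ideal of $Z$, and put $Z_n'=Z_n\times_WW'$. Then
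\[
\{K_i^T(W,Z_n)\}_n\to\{K_i^T(W',Z'_n)\}_n
\]
is an isomorphism of pro-groups for all $i$. In particular there is an exact sequence of pro-groups
\[
\{K^T_{i+1}(Z'_n)\}_n\to K_i^T(W)\to K_i^T(W')\oplus\{K^T_i(Z_n)\}_n .
\]
\end{thm}

\begin{lem}\label{lem:kill}
Let $A$ be a Noetherian graded domain, and let $A[t]$ be a polynomial ring in finitely many homogeneous variables. For $i<0$ and $\gamma\in K_i^T(A[t])$, there is a non-zero homogeneous ideal $I\subset A$ such that $\gamma$ vanishes after base change to the blow-up of $\Spec A$ along $I$.
\end{lem}
\begin{proof}
The killing lemma \cite[Proposition~7.3]{HK} concerns a smooth map of finite type from a perfect stack with the resolution property to a reduced Noetherian stack. It states that each negative $K$-theory class on the source is killed by a sequence of blow-ups of the target with nowhere dense centers. We apply it to $[\Spec A[t]/T]\to[\Spec A/T]$.

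We obtain an integral $T$-scheme $X'$, projective and birational over $\Spec A$, with a linearized very ample line bundle. Choose non-zero homogeneous sections $s_0,\dots,s_l$ which embed $X'$ in $\PP^l_A$. Clearing denominators, write $s_e/s_0=f_e/f_0$ with $f_e\in A$ homogeneous. Then $X'$ is the blow-up along $I=(f_0,\dots,f_l)$.
\end{proof}

Let $Y$ be a Noetherian scheme of finite dimension, and let $\sE$ be a presheaf of spectra on $Y$ which satisfies Zariski descent. There is a strongly convergent spectral sequence
\begin{equation}\label{eqn:BG}
H^s(Y,a_{Zar}\pi_l\sE)\Rightarrow\pi_{l-s}\sE(Y).
\end{equation}
We write $\delta(y)$ for the dimension of the closure of a point $y\in Y$. The next lemma is a variant of an argument in \cite{KS}.

\begin{lem}\label{lem:local}
$(i)$ If $\sF$ is an abelian sheaf on $Y$ with $\sF_y=0$ whenever $\delta(y)\ge s$, then $H^s(Y,\sF)=0$.

$(ii)$ If each stalk $\sE_y$ is $(\delta(y)-c)$-connective, then $\sE(Y)$ is $(-c)$-connective. This applies when $\dim Y\le c$ and each $\sE_y$ is $(-\dim\sO_{Y,y})$-connective.
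\end{lem}
\begin{proof}
The sheaf $\sF$ is the filtered union of its subsheaves generated by finitely many local sections. Each of these is supported on a closed set of dimension less than $s$. So $(i)$ follows from Grothendieck's vanishing theorem. Part $(ii)$ follows from $(i)$ and \eqref{eqn:BG}.
\end{proof}

\section{Vanishing and homotopy invariance for $K^T$}
We now bound $K^T(A)$ in terms of $\dim A_0$. The next section requires homotopy invariance for variables of non-zero degree as well.

Fix $w_1,\dots,w_j\in M$, and write $A[t]=A[t_1,\dots,t_j]$ with $\deg t_l=w_l$. We call a graded ring $A$ \emph{admissible} if $A_0$ is Noetherian, $A$ is of finite type over $A_0$, and each $w_l$ has a positive multiple which is the degree of a homogeneous unit of $A$. The last condition is empty when all $w_l$ are zero.

\begin{thm}\label{thm:equiv}
Let $A$ be admissible with $\dim A_0\le d$. Then $K_i^T(A)=0$ for $i<-d$, and $K_i^T(A[t],(t))=0$ for $i\le-d$.
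\end{thm}
\begin{proof}
Put
\[
F(A)=K^T(A)\vee\Sigma^{-1}K^T(A[t],(t)),
\]
and define $F$ on $T$-schemes in the same way. Write $F_i=\pi_iF$. We show by induction on $d\ge0$ that $F(A)$ is $(-d)$-connective.

\medskip
\emph{Step 1: nilpotent ideals and the case $d=0$.}
Let $I\subset A$ be a homogeneous ideal with $I_0$ nilpotent. The ideal $I[t]_0$ of the Noetherian ring $A[t]_0$ is generated by monomials $xt^\alpha$ with $x\in I$. By admissibility, some power of such an $x$ is a unit times an element of $I_0$. Hence $I[t]_0$ is nilpotent, and Lemma~\ref{lem:nil} gives
\begin{equation}\label{eqn:nilF}
F_i(A)\cong F_i(A/I)\qquad\text{for } i<0.
\end{equation}
So we may always assume that $A_0$ is reduced. If $A_0$ is a domain, we may further divide by the ideal $J(0)$ of Lemma~\ref{lem:J}.

For $d=0$, this reduces us to $A=\kappa[M']$ with $\kappa$ a field. Then $A$ and $A[t]$ are regular. Their equivariant $K$-theory is thus equivariant $G$-theory, which is connective and homotopy invariant (\cite{Thomason}, \cite[Section~5]{HK}). From now on $d\ge1$.

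\medskip
\emph{Step 2: comparison of generically isomorphic rings.}
Let $\phi:A\to A'$ be a map of admissible rings with $A'_0$ finite over $A_0$. Let $1\le h\le d$. Suppose that $f\in A_0$ is such that $\phi[1/f]$ is an isomorphism and $\dim A_0/(f)<h$. We claim that the fiber of $F(\phi)$ is $(-h)$-connective.

Each $A_a\to A'_a$ is a map of finite $A_0$-modules, so a power of $f$ kills its kernel and cokernel. The degrees of the monomials $t^\alpha$ fall into finitely many classes modulo the degrees of the homogeneous units of $A$. Hence a power of $f$ also kills the kernel and cokernel of $A[t]_a\to A'[t]_a$. By Lemma~\ref{lem:sandwich}, the map $F_i(A,fA)\to F_i(A',fA')$ is surjective for $i\le-1$ and bijective for $i\le-2$. So the fiber of $F(A,fA)\to F(A',fA')$ is $(-1)$-connective.

By induction, $F(A/fA)$ and $F(A'/fA')$ are $(1-h)$-connective. The fiber of the map between them is therefore $(-h)$-connective. The fiber of $F(\phi)$ is an extension of these two fibers, which proves the claim.

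Let $A_0$ be reduced with minimal primes $\fp_1,\dots,\fp_e$. The map $A\to\prod_l A/\fp_lA$ becomes an isomorphism after inverting a non-zero-divisor of $A_0$. By the claim with $h=d$, it is injective on $F_i$ for $i<-d$. We may therefore assume that $A_0$ is a domain and, by Step 1, that $J(0)=0$. Then $A$ is a domain.

\medskip
\emph{Step 3: killing a class.}
Put $X=\Spec A$ and $Q=\Spec A_0$. Let $i<-d$, and let $\gamma$ lie in one of the two summands of $F_i(A)$. Since $i+1<0$, Lemma~\ref{lem:kill} provides a non-zero homogeneous ideal $I$ such that $\gamma$ vanishes on the blow-up $X'$ of $X$ along $I$.

The ideal $\fa=I_0$ is non-zero by Lemma~\ref{lem:J}. The $A_0$-algebra $\bigoplus_n(I^n)_0$ is of finite type. After replacing $I$ by a power, we may thus assume that $(I^n)_0=\fa^n$ for all $n$. Let $Y\to Q$ be the blow-up along $\fa$; it has dimension at most $d$. Let $W\subset X'$ be the union of the invariant charts $\Spec A[I/x]$ with $0\neq x\in\fa$. Since $A[I/x]_0=A_0[\fa/x]$, the scheme $W$ is affine over $Y$ and has good quotient $Y$. The class $\gamma$ vanishes on $W$. It remains to show that both maps
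\[
F_i(X)\to F_i(X\times_QY)\to F_i(W)
\]
are injective.

Let $Z_n=\Spec A_0/\fa^n$ and $E_n=Z_n\times_QY$. These schemes have dimension less than $d$. By induction and Lemma~\ref{lem:local}, the spectra $F(X\times_QZ_n)$ and $F(X\times_QE_n)$ are $(1-d)$-connective. So the first map is injective by Theorem~\ref{thm:procdh}.

For $U\subset Y$ open, let $\sE(U)$ be the fiber of $F(X\times_QU)\to F(W\times_YU)$. As $\fa\subset I$, the map $W\to X\times_QY$ is an isomorphism over $Y\setminus E_1$, and there the stalks of $\sE$ vanish. At a point $y\in E_1$, we apply Step 2 with $h=\dim\sO_{Y,y}$ and with $f$ a local equation of $E_1$. It shows that $\sE_y$ is $(-h)$-connective. By Lemma~\ref{lem:local}, $\sE(Y)$ is $(-d)$-connective. So the second map is injective too.
\end{proof}

\begin{cor}\label{cor:KHT}
Let $A$ be a graded ring of finite type over $A_0$, where $A_0$ is Noetherian of dimension at most $d$. Then $K^T(A)\to KH^T(A)$ is a map of $(-d)$-connective spectra which is bijective on $\pi_{-d}$.
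\end{cor}
\begin{proof}
Take all $w_l=0$ in Theorem~\ref{thm:equiv}. The simplicial spectrum $K^T(A[\Delta^\bullet])$ is then levelwise $(-d)$-connective, and its $\pi_{-d}$ is constant.
\end{proof}

\section{Vanishing for $N^m$}
In general $A$ has no homogeneous unit of non-zero degree, so Theorem~\ref{thm:equiv} does not apply to $N^m(A)$. Such units do exist locally on $P_m$. We compare the two situations by a blow-up.

\begin{thm}\label{thm:Nil}
Let $\Spec A$ be an affine $T$-scheme with good quotient. Let $0\ne m\in M$, put $P=P_m$, and let $c\ge0$ be an integer with $\dim P\le c$. Then $N^m(A)$ is $(-c)$-connective. If $H^c(P,\sF)=0$ for all quasi-coherent sheaves $\sF$, then it is $(1-c)$-connective.
\end{thm}
\begin{proof}
Let $i<-c$, or let $i=-c$ and assume the hypothesis on $H^c$. We must show that $K_i^T(A[t],(t))=0$, where $\deg t=-m$.

Choose $e\geq1$ such that the subring
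\[
B=\bigoplus_{n\ge0}A_{nem}\,t^{ne}\subset A[t]_0
\]
is generated over $A_0$ by $A_{em}t^e$. Then $P=\Proj B$, and $A[t]_0$ is finite over $B$. Let $L\to\Spec B$ be the blow-up along the irrelevant ideal $B_+$. It is a line bundle over $P$. Put $W=\Spec A[t]\times_{\Spec B}L$, and let $E_n\subset W$ be defined by $B_+^n$.

The degree zero part of $tA[t]/B^n_+A[t]$ is nilpotent. By Lemma~\ref{lem:nil}, the compatible maps
\[
K_i^T(A[t],B_+^nA[t])\to K_i^T(A[t],(t))
\]
are therefore surjective. By Theorem~\ref{thm:procdh}, their sources form a pro-group isomorphic to $\{K_i^T(W,E_n)\}_n$. So it is enough to prove that $K_i^T(W,E_n)=0$ for each $n\geq1$.

Fix $n$. Let $\sG_l$ be the $l$th homotopy sheaf on $P$ of the presheaf $U\mapsto K^T(W|_U,E_n|_U)$. By \eqref{eqn:BG}, it is enough to show that
\begin{equation}\label{eqn:goal}
H^s(P,\sG_{i+s})=0\qquad\text{for }0\le s\le c.
\end{equation}
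Note that $i+s<0$ here, except when $i=-c$ and $s=c$.

The scheme $W$ is the spectrum of a quasi-coherent $\sO_P$-algebra $\sD$. We compare it with a second such algebra $\sD'$. For $x\in A_{em}$, put $f=xt^e$ and $U=D_+(f)=\Spec A[1/x]_0$. The two algebras and the map between them are given on $U$ by
\[
\sD(U)=A[t]\otimes_B\sO(U)[f]\longrightarrow\sD'(U)=A[1/x][t].
\]
They are graded by $M$ and also by the degree in $t$.

Let $\sN_l$ be the sheaf associated to $U\mapsto K_l^T(\sD'(U),(t))$. Its stalk at $y\in U$ is $\pi_lN^m(A[1/x]\otimes_{\sO(U)}\sO_{P,y})$. The ring appearing here is admissible for $w_1=-m$, because $x$ is a unit. By Theorem~\ref{thm:equiv}, this stalk vanishes for $l\le-\dim\sO_{P,y}$, and hence for $l\le\delta(y)-c$. Lemma~\ref{lem:local}$(i)$ gives
\begin{equation}\label{eqn:Nvan}
H^s(P,\sN_l)=0\qquad\text{for } l\le s-c.
\end{equation}

Now fix a finite set $S\subset M$, and put $\Gamma=\Lambda_S(\sD)$ and $\Gamma'=\Lambda_S(\sD')$. Subscripts on these algebras refer to the degree in $t$. On $U$, both are finite graded modules over $\sO(U)[f]$, and $\Gamma\to\Gamma'$ becomes an isomorphism after inverting $f$. Its kernel and cokernel, as well as $\Gamma/B_+^n\Gamma$, are therefore concentrated in finitely many degrees. For large $\nu$ we obtain maps of non-unital algebras
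\[
\Gamma'_{\ge\nu}\cong\Gamma_{\ge\nu}\subset B_+^n\Gamma\longrightarrow\Gamma'_{>0}.
\]
Both $B_+^n\Gamma/\Gamma_{\ge\nu}$ and $\sJ=\Gamma'_{>0}/\Gamma'_{\ge\nu}$ are nilpotent.

Write $\sK_l$ for the sheafification of $K_l$, and apply (B) to the two inclusions of $\Gamma_{\ge\nu}$. We find that
\begin{equation}\label{eqn:compare}
\sK_l(B_+^n\Gamma)\to\sK_l(\Gamma'_{>0})
\end{equation}
is bijective for $l<0$. For $l=0$ it is surjective, and its kernel is a quotient of $\sK_1(\sJ)$. For $l\le0$, the colimit of \eqref{eqn:compare} over $S$ is the natural map $\sG_l\to\sN_l$. So \eqref{eqn:Nvan} proves \eqref{eqn:goal} whenever $i+s<0$.

In the remaining case we have to show that $H^c(P,\sG_0)=0$. The abelian sheaf $\sK_1(\sJ)$ has a finite filtration by the images of the sheaves of groups $1+\sJ^a$. The layers are quotients of the quasi-coherent sheaves $\sJ^a/\sJ^{a+1}$. Since $\dim P\le c$, the functor $H^c(P,-)$ is right exact. By our hypothesis it therefore kills the kernel of \eqref{eqn:compare} for $l=0$. It commutes with filtered colimits, so it kills the kernel of the surjection $\sG_0\to\sN_0$. It kills $\sN_0$ by \eqref{eqn:Nvan}, and the proof is complete.
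\end{proof}

\section{Vanishing and homotopy invariance for $KH$ and $K$}
The last ingredient of the main theorem is a comparison of $KH(X)$ with $KH(Q)$. By $cdh$-descent, it comes down to a computation over valuation rings. For a valuation ring $V$, the map $K(V)\to KH(V)$ is an equivalence of connective spectra \cite[Theorem~1.3]{KM}.

\begin{lem}\label{lem:val}
Let $A$ be a graded ring such that $V=A_0$ is a valuation ring of finite rank and each $A_a$ is a finite $V$-module. Then $KH_i(V)\to KH_i(A)$ is bijective for $i\le0$.
\end{lem}
\begin{proof}
We claim that $KH^T(A)$ is connective, and that $KH_0^T(A)$ is generated by the classes of the shifts of $A$. Granting this, Proposition~\ref{prop:FJ}$(ii)$ shows that $KH(A)$ is connective and that $\Z=KH_0(V)\to KH_0(A)$ is surjective. It is also injective, because $A$ maps to a field.

We prove the claim by induction on the rank of $V$. By Lemma~\ref{lem:nil} we may assume that $J(0)=0$. Then $A\subset A\otimes_V\kappa=\kappa[M']$, where $\kappa$ is the fraction field of $V$. The ring $\Lambda_S(\kappa[M'])$ is a product of matrix algebras $M_{n_l}(\kappa)$, one for each coset of $M'$ meeting $S$. This proves the claim in rank zero.

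Otherwise let $\fp$ be the prime of height one in $V$. The ring $\Lambda=\Lambda_S(A)$ is a finite $V$-module spanning $\prod_lM_{n_l}(\kappa)$. It preserves the submodules $\Lambda V^{n_l}\subset\kappa^{n_l}$, which are finite and torsion-free, hence free. So $\Lambda$ lies in an order $\Lambda'\cong\prod_lM_{n_l}(V)$, and there is a non-zero $f\in\fp$ with
\[
f\Lambda'\subset\fp\Lambda\subset\fp\Lambda'.
\]
Since $\fp$ is the radical of $fV$, the quotients of $\fp\Lambda$ and $\fp\Lambda'$ by $f\Lambda'$ are filtered unions of nilpotent rings. Hence
\[
KH(\fp\Lambda)\simeq KH(\fp\Lambda')\simeq\prod_lK(V,\fp).
\]
The map $K_i(V)\to K_i(V/\fp)$ is surjective for $i=1$ and bijective for $i\le0$, so this spectrum is $1$-connective. Taking the colimit over $S$, we get $KH^T_i(A)\cong KH_i^T(A/\fp A)$ for $i\le0$. The induction hypothesis applies to $A/\fp A$.
\end{proof}

\begin{prop}\label{prop:KH}
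Let $X$ be a $T$-scheme with good quotient $Q$, and let $q=\dim Q$. Then $KH(X)$ is $(-q)$-connective and $KH_{-q}(Q)\cong KH_{-q}(X)$.
\end{prop}
\begin{proof}
The presheaves $KH$ and $\sE:Y\mapsto KH(X\times_QY)$ on $Q$-schemes of finite type satisfy $cdh$-descent \cite{Cis}. Both functors commute with filtered colimits of rings. The $cdh$-topos of $Q$ has homotopy dimension at most $q$, and the henselian valuation rings over $Q$ give a conservative family of points \cite[Section~2.4]{EHIK}.

A valuation ring over $Q$ is a filtered union of valuation rings of finite rank over $Q$. To see this, intersect it with the finitely generated extensions of the residue field of the image of its generic point. So Lemma~\ref{lem:val} shows that $a_{cdh}\pi_iKH\to a_{cdh}\pi_i\sE$ is an isomorphism for $i\le0$. Both sheaves are zero for $i<0$ and equal to $\Z$ for $i=0$. The descent spectral sequences now show that $KH(Q)$ and $KH(X)$ are $(-q)$-connective, and they identify both groups $\pi_{-q}$ with $H^q_{cdh}(Q,\Z)$.
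\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
$(i)$ Suppose first that $X=\Spec A$ is affine. By Theorem~\ref{thm:equiv}, the spectrum $K^T(A)$ is $(-c)$-connective, and hence so is $K^T(A)_{hM}$. The spectrum $\Wh(A)$ is $(-c)$-connective by Theorem~\ref{thm:Nil} and Proposition~\ref{prop:FJ}. Therefore $K(A)$ is $(-c)$-connective.

In general, for $y\in Q$, let $X_y=X\times_Q\Spec\sO_{Q,y}$. Its quotients are the schemes $P_m\times_Q\Spec\sO_{Q,y}$. Since $P_m\to Q$ is proper, a maximal chain of specializations in such a scheme ends at a point over $y$. For the same reason, the chain can be continued in $P_m$ by $\delta(y)$ further steps. Thus $c(X_y)\le c-\delta(y)$. By the affine case, $K(X_y)$ is $(\delta(y)-c)$-connective. Lemma~\ref{lem:local}, applied to $U\mapsto K(X\times_QU)$, gives $K_i(X)=0$ for $i<-c$.

Next, let $T\times\G_m^j$ act on $X\times\A^j$. The good quotient is again $Q$. The scheme $P_{(m,a)}$ equals $P_m$ if all entries of $a\in\Z^j$ are non-negative, and it is empty otherwise. So $X\times\A^j$ also has complexity $c$, and $K_i(X\times\A^j)=0$ for $i<-c$. This gives the regularity.

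$(ii)$ This is Proposition~\ref{prop:KH}, together with the equivalence $K(X)[1/p]\simeq KH(X)[1/p]$ for $p$ nilpotent on $X$ \cite[Theorem~9.6]{TT}.

$(iii)$ Write $X=\Spec A$. Each $P_m$ is proper over the affine scheme $Q$, with fibers of dimension less than $c$. So $H^c(P_m,-)$ vanishes on quasi-coherent sheaves. By Theorem~\ref{thm:Nil} and Proposition~\ref{prop:FJ}$(i)$, we have $\pi_{-c}\Wh(A)=0$. Hence the first of the maps
\[
\pi_{-c}\big(K^T(A)_{hM}\big)\to K_{-c}(A)\to KH_{-c}(A)
\]
is surjective. The composite is bijective by Corollary~\ref{cor:KHT} and Proposition~\ref{prop:FJ}$(ii)$. It follows that $K_{-c}(X)\cong KH_{-c}(X)$.

Corollary~\ref{cor:KHT} for the trivial torus gives $K_{-c}(Q)\cong KH_{-c}(Q)$. As $q\le c$, part $(ii)$ now yields $K_{-c}(Q)\cong K_{-c}(X)$. The scheme $X\times\A^j$ satisfies the same hypotheses, so $X$ is $K_{-c}$-regular. \hfill$\square$

\medskip
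\noindent{\bf Proof of Corollary~\ref{cor:var}.}
Let $X=\Spec A$ be defined over the field $k$. To compute the dimensions of the $P_m$ and of their fibers, we may assume that $A$ is a domain. Inverting its non-zero homogeneous elements gives a ring $\kappa[M']$, where $\kappa$ is the field of invariant rational functions and $M'$ has rank $r$. So $\kappa$ has transcendence degree $d-r$ over $k$.

Each non-empty $P_m$ is integral and dominates $Q$, and its function field lies in $\kappa$. Writing generators of $\kappa$ with a common denominator, of degree $m$ say, we find a $P_m$ whose function field is $\kappa$. Hence $c(X)=d-r$. If $Q$ is not a point, the fibers of a non-empty $P_m$ over closed points are proper closed subsets. Since fiber dimension is upper semicontinuous, all fibers have dimension less than $d-r$. Now apply Theorem~\ref{thm:main}. \hfill$\square$

\begin{remk}
Let $Y$ be a normal irreducible variety of dimension $c$, with Weil divisors $D_1,\dots,D_r$, and let $A=\bigoplus_{a\in\Z^r}H^0(Y,\sO_Y(\sum a_lD_l))$. Every finitely generated graded subalgebra of $A$ has complexity at most $c$. Passing to the colimit gives $K_i(A)=0$ for $i<-c$, whether or not $A$ is Noetherian. This applies to the Cox ring of $Y$ when the class group is free of finite rank.
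\end{remk}

\section{Non-vanishing of negative $K$-groups}
Both parts of Theorem~\ref{thm:sharp} rest on one computation for cones. In characteristic zero, much more is proved in \cite{CHWW}. We write $NK_i(A)=K_i(A[u],(u))$.

\begin{lem}\label{lem:cone}
Let $\kappa$ be a field and $c\ge1$. Let $Y\subset\PP^{c+1}_\kappa$ be a regular hypersurface of degree $e\ge c+3$, with homogeneous coordinate ring $A$. Then $K_{-c}(A)\ne0$ and $NK_{-c}(A)\ne0$.
\end{lem}
\begin{proof}
Let $L$ be the blow-up of $\Spec A$ along the irrelevant ideal $\fm$, and let $E_n\subset L$ be defined by $\fm^n$. Then $L$ is a line bundle over the regular scheme $E_1=Y$, so $K(L,E_1)=0$. Hence $K_{-c}(L,E_n)\cong K_{1-c}(E_n,E_1)$.

The homotopy sheaves of $K(E_n,E_1)$ vanish in degrees $\le0$. In degree one we get $1+\sJ_n$, where $\sJ_n$ is the ideal of $E_1$ in $E_n$. So \eqref{eqn:BG} gives compatible surjections
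\[
K_{-c}(L,E_n)\cong H^c(Y,1+\sJ_n)\to H^c(Y,\sJ_n/\sJ_n^2)=H^c(Y,\sO_Y(1))
\]
for $n\ge2$. The last group is dual to $H^0(Y,\sO_Y(e-c-3))\ne0$. On the other hand, (B) gives $K_{-c}(A,\fm^n)\cong K_{-c}(A,\fm)\cong K_{-c}(A)$. Theorem~\ref{thm:procdh} for $T=1$ now shows that $K_{-c}(A)\neq0$.

Consider the map $A\to A[u]$ sending an element $a$ of degree $l$ to $au^l$. If $NK_{-c}(A)$ were zero, the evaluations at $u=0$ and $u=1$ would agree on $K_{-c}(A[u])$. The identity of $K_{-c}(A)$ would then factor through $K_{-c}(\kappa)=0$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:sharp}.}
$(i)$ Put $c=d-r$, and let $A$ be the homogeneous coordinate ring of a smooth hypersurface of degree $c+3$ in $\PP^{c+1}_k$. The variety $X=\Spec A\times\A^{r-1}$ is normal of dimension $d$, and $\G_m^r$ acts faithfully on it. It has $\Spec A$ as a retract, so Lemma~\ref{lem:cone} gives the result.

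$(ii)$ We use the Frobenius-twisted incidence variety, one of the homogeneous spaces with non-reduced stabilizer studied by Lauritzen \cite{Lau}. Let $e\ge n+3$ be a power of $p$, and put
\[
A=k[x_0,\dots,x_{n+1},y_0,\dots,y_{n+1}]\Big/\Big(\sum_lx_ly_l^e\Big),\qquad X=\Spec A[u].
\]
Then $X$ is an integral hypersurface. Its singular locus $\{y=0\}$ has codimension $n+1\ge2$, so $X$ is normal.

For $g\in GL_{n+2}$, let $g^{(e)}$ be the matrix of $e$th powers of its entries, and let $g^*$ be the inverse transpose of $g^{(e)}$. The group $G=GL_{n+2}\times\G_m\times\G_m$ acts on $X$ by
\[
(g,\lambda,\mu)\cdot(x,y,u)=(\lambda g^*x,\ gy,\ \mu u).
\]
The open set where $x$, $y$ and $u$ are all non-zero maps onto the hypersurface $\sum x_ly_l^e=0$ in $\PP^{n+1}\times\PP^{n+1}$. The map $(x,y)\mapsto(x,y^{(e)})$ identifies the $k$-points of this hypersurface with the flags consisting of a point and a hyperplane. By the Bruhat decomposition, a Borel subgroup of $G$ has a dense orbit in the hypersurface. The center of $G$ lies in the Borel subgroup and is transitive on the fibers. So the Borel subgroup has a dense orbit in $X$, and the complexity is zero.

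The equation $\sum x_ly_l^e=0$ defines in $\A^{n+2}\times\PP^{n+1}$ a vector bundle over $\PP^{n+1}$, which is a regular scheme. Its generic fiber over $\A^{n+2}$ is thus a regular hypersurface of degree $e$ in $\PP^{n+1}_\kappa$, where $\kappa=k(x_0,\dots,x_{n+1})$. By Lemma~\ref{lem:cone}, $NK_{-n}(A\otimes_{k[x]}\kappa)\ne0$. Hence $NK_{-n}(A[1/f])\neq0$ for some $f\in k[x]$.

We conclude with an argument of Vorst \cite{Vorst}. The non-unital ring $uA[1/f][u]$ is the colimit of copies of $uA[u]$ along the maps $u\mapsto fu$. By excision, $NK_{-n}(A[1/f])$ is a colimit of copies of $NK_{-n}(A)$. So the summand $NK_{-n}(A)$ of $K_{-n}(X)$ is non-zero. \hfill$\square$

\begin{remk}
One cannot drop the affineness in Corollary~\ref{cor:var} without assuming a good quotient. The union $X$ of the coordinate hyperplanes in $\PP_k^{d+1}$ has finitely many torus orbits, yet $K_{-d}(X)\cong H^d_{cdh}(X,\Z)\cong\Z$ by \cite[Corollary~D]{KST}. The same holds for the irreducible variety obtained as the product of $d$ split nodal cubics.
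\end{remk}

\end{document}
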